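# Weakest preconditions by continuation passing: higher-order and recursive types, without stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kura proved that the call-by-value CPS transformation computes generic weakest preconditions. His theorem covers simply typed programs with ground input and result types, in ωCPO-enriched models with stable coproducts. We remove stability, allow arbitrary recursive types, allow every result type, and allow every *positive* input type. Among types with inhabited components, positivity is also necessary. Without recursive types, the enrichment can be replaced by equalizers and a uniform fixed-point operator. As consequences, we prove the effect-simulation statement that Kura left as a conjecture, and we obtain syntactic weakest preconditions for effect handlers.

## 1. Previous results and what is new

Let $T$ be a strong monad on a bicartesian closed category $\mathbb C$, and let $\zeta:T\Omega\to\Omega$ be an Eilenberg–Moore algebra. Following [1], the weakest precondition of $f:X\to TY$ for $q:Y\to\Omega$ is $\mathrm{wp}^\zeta[f](q)=\zeta\circ Tq\circ f$.

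The most general syntactic description of it that I know is the following. It subsumes the methods of Kobayashi, Tsukada and Watanabe [10] for safety and of Avanzini, Barthe and Dal Lago [2] for expected cost.

**Theorem (Kura [11, §6]).** *Suppose $\mathbb C$ is ωCPO-enriched with stable coproducts, and $T$ is pseudo-lifting. Let $\Gamma\vdash M:\rho$ be a simply typed program with recursion and algebraic operations, where $\rho$ and the types in $\Gamma$ are ground. Then for every formula $x:\rho\vdash P$,*
$$\mathrm{wp}^\zeta[⟦M⟧](⟦P⟧)=⟦M^\sharp(\lambda x.P)⟧.$$

His proof uses Katsumata's statement [9, Thm 12] that strong monad morphisms preserve denotations at base types. Kura found a gap in its proof in the presence of sums. He restated it as a conjecture and proved it under stability. The stability condition reappears in [19].

There are three other relevant lines of work.

- Azevedo de Amorim, Kura and Saville [3] give a fibrational framework for effect simulation in call-by-push-value.
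- Reynolds [16] and Filinski [5] relate direct and continuation semantics over recursive domains. Filinski treats general recursive types and monadic effects, and obtains agreement for complete programs in concrete domain models.
- Effect handlers are listed as future work in [11]. Kura [12] later showed that their CPS semantics is a categorical model, leaving fibrational logical relations for them open.

**New results.** Theorem 1 contains Kura's theorem and strengthens it in four ways.

1. Stability is not assumed. This also proves the conjecture (Corollary 7).
2. The result type is arbitrary, and postconditions may run returned functions. Inputs may have any positive type, including first-order functions and streams, and need not be definable. Theorem 8 shows that positivity is the exact boundary for inputs.
3. Recursive types of arbitrary variance are allowed, in any enriched model that interprets them minimally. Every model of Kura's kind over ωCPO or ωQBS has such an interpretation (Proposition 6). This yields a theorem for effect handlers (Corollary 9).
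4. Without recursive types, no order or continuity is needed if $\mathbb C$ has equalizers and uniform fixed points.

The proof uses a Kripke logical relation defined by orthogonality, as in [9], and constructs it by Pitts's minimal-invariance method [15]. The key step is Lemma 3. Kura needs stability to make the relation on ground *values* equal to the identity. We compute the relation on *predicates* instead, and for sums this needs only $\Omega^{X+Y}\cong\Omega^X\times\Omega^Y$.

## 2. Language, models and main theorem

### 2.1 Syntax

We put programs and formulas in one calculus. Types are the closed expressions generated by
$$\rho,\tau::=b\mid 1\mid 0\mid\rho\times\tau\mid\rho+\tau\mid\rho\to\tau\mid\neg\rho\mid\alpha\mid\mu\alpha.\rho .$$
Here $\rho\to\tau$ is the type of effectful functions, and $\neg\rho$ is the type of predicates, written $\rho\to\mathbf{Prop}$ in [11]. Types of these two forms are called *function types*. *Ground* types are built from $b,1,0,\times,+$.

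For $m=\mu\alpha.\rho$, put $\bar m=\rho[m/\alpha]$. The only *child* of $m$ is $\bar m$. The children of any other type are its immediate subterms. The *components* of a type are itself and its iterated children.

- A type is **pure** if none of its components has the form $\rho\to\tau$. Equivalently, $\to$ does not occur in it.
- A type is **positive** if, in each component $\rho\to\tau$ or $\neg\rho$, the type $\rho$ is pure.

Both classes are closed under taking children, and pure types are positive. We use $\gamma$ for pure types. Ground types and integer lists are pure. The types $\mathsf{int}\to\mathsf{int}\to\mathsf{int}$ and $\mu\alpha.\,1\to(\mathsf{int}\times\alpha)$ are positive. The type $(1\to1)\to1$ is not.

A signature supplies *primitives* $p:\gamma\rightsquigarrow\gamma'$. These cover both constants and generic effects. Values, computations and formulas are:
$$\begin{aligned}
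V,W&::=x\mid()\mid(V,W)\mid\pi_iV\mid\iota_iV\mid\mathsf{roll}\,V\mid\mathsf{unroll}\,V\mid\lambda x.M\mid\lambda x.P\mid\mathsf{fix}\,f.V\\
M,N&::=\mathsf{ret}\,V\mid\mathsf{let}\ x=M\ \mathsf{in}\ N\mid V\,W\mid p\,V\mid\mathsf{case}\ V\ \{\iota_ix\mapsto M_i\}_i\\
P&::=V\,W\mid q(V)\mid[M]V\mid\mathsf{case}\ V\ \{\iota_ix\mapsto P_i\}_i .
\end{aligned}$$

Typing is standard, with the following conventions.

- A case has two branches for a sum and none for $0$.
- $\lambda x.M$ has type $\rho\to\tau$, and $\lambda x.P$ has type $\neg\rho$.
- In $\mathsf{fix}\,f.V$, the variable $f$, the body and the result have the same function type.
- The formula $V\,W$ requires $V:\neg\rho$ and $W:\rho$.
- The formula $[M]V$ requires $M:\rho$ and $V:\neg\rho$, for any $\rho$.
- Each *atom* $q$ has a positive argument type.

The formula $[M]V$ is the weakest-precondition modality, in the style of evaluation logic [14]. It lets a postcondition describe a function by running it.

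### 2.2 The CPS transformation

On types, put $(\rho\to\tau)^\sharp=\neg(\rho^\sharp\times\neg\tau^\sharp)$, and let $\sharp$ commute with the other constructors. Then $\rho^\sharp$ is pure, $\gamma^\sharp=\gamma$, and $\sharp$ commutes with unfolding.

A computation $M:\rho$ becomes a value $M^\sharp:\neg\neg\rho^\sharp$:
$$\begin{aligned}
(\mathsf{ret}\,V)^\sharp&=\lambda k.\,k\,V^\sharp, &
(\mathsf{let}\ x=M\ \mathsf{in}\ N)^\sharp&=\lambda k.\,M^\sharp(\lambda x.N^\sharp k),\\
(V\,W)^\sharp&=\lambda k.\,V^\sharp(W^\sharp,k), &
(\mathsf{case}\ V\ \{\iota_ix\mapsto M_i\})^\sharp&=\lambda k.\,\mathsf{case}\ V^\sharp\ \{\iota_ix\mapsto M_i^\sharp k\},\\
(p\,V)^\sharp&=\lambda k.\,\hat p(k,V^\sharp).
\end{aligned}$$
Here $\hat p$ is an atom on $\neg\gamma'\times\gamma$, namely Kura's modal operator. On values and formulas put
$$(\lambda x.M)^\sharp=\lambda(x,k).\,M^\sharp k,\qquad([M]V)^\sharp=M^\sharp V^\sharp,$$
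and let $\sharp$ commute with all other constructors. In particular, an atom on $\sigma$ is reused on $\sigma^\sharp$. The output contains no computations and only pure types.

### 2.3 Models

Fix $\mathbb C,T,\zeta$ as in §1. We use the internal λ-calculus of $\mathbb C$, with $\mathrm{ret}$ and $x\leftarrow t;\,t'$ for the monad. For $t:TX$, $k:\Omega^X$ and $f:(TX)^Z$, put
$$\mathrm{wp}(t,k)=\zeta(x\leftarrow t;\ \mathrm{ret}(kx)),\qquad f^*k=\lambda z.\,\mathrm{wp}(fz,k).$$
Thus $f^*q=\mathrm{wp}^\zeta[f](q)$. The algebra laws give
$$\mathrm{wp}(\mathrm{ret}\,x,k)=kx,\qquad \mathrm{wp}((x\leftarrow t;\,t'),k)=\mathrm{wp}(t,\lambda x.\mathrm{wp}(t',k)).\tag{1}$$
If $A$ is a $T$-algebra, then $A^X$ carries the pointwise algebra structure.

We work in any one of three settings.

**(A)** The language has neither $\mathsf{fix}$ nor $\mu$. Nothing more is assumed.

**(B)** The language has no $\mu$, and $\mathbb C$ has equalizers. For each algebra $A$ and each $F:H\times A\to A$, a fixed point $\mathrm{fix}\,F:H\to A$ is given, naturally in $H$. It is *uniform*: if $h$ is an algebra homomorphism and $h\circ F=G\circ(\mathrm{id}\times h)$, then $h\circ\mathrm{fix}\,F=\mathrm{fix}\,G$ (cf. [7]).

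**(C)** Hom-sets are ωcpos, and composition, pairing, copairing and currying are continuous. The monad is *pseudo-lifting*: there is $\bot_0:1\to T0$ whose image $\bot:1\to TX$ is least in $\mathbb C(1,TX)$ for every $X$. The language may include or omit $\mu$.

We record some facts about (C). Since $(TY)^0$ is terminal, $(x\leftarrow\bot;\,t)=\bot$. For an algebra $(A,\xi)$, put $\bot_A=\xi\bot$. Then
$$\mathrm{wp}(\bot,k)=\bot_\Omega,\qquad\bot_{A^H}=\lambda h.\bot_A.\tag{2}$$
For $a:1\to A$ we have $\bot_A\le\xi(\mathrm{ret}\,a)=a$. Applying this to $A^H$ shows that the constant $\bot_A$ is least in $\mathbb C(H,A)$. We let $\mathrm{fix}\,F$ be the supremum of the iterates of $F$ from $\bot_A$. This is the least fixed point, and it is natural in $H$. Bind is a morphism of $\mathbb C$, so every internal expression is continuous in the morphisms substituted into it.

**Types.** Choose an object for each base type. Interpret $1,0,\times,+$ as usual, and put
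$$⟦\rho\to\tau⟧=(T⟦\tau⟧)^{⟦\rho⟧},\qquad⟦\neg\rho⟧=\Omega^{⟦\rho⟧}.$$
Each μ-type $m$ is given an object and an isomorphism $\mathrm{roll}:⟦\bar m⟧\to⟦m⟧$.

We define *truncations* $d^n_\rho:⟦\rho⟧\to T⟦\rho⟧$ for all $\rho$, and *coercions* $e^n_\sigma:⟦\sigma⟧\to T⟦\sigma^\sharp⟧$ for positive $\sigma$. Write $D^n=(d^n)^*$ and $E^n=(e^n)^*$, omitting type subscripts. For $g:\Omega^{X\times\Omega^Y}$, write $\tilde g\,l=\lambda x.\,g(x,l)$.

The definition is by lexicographic recursion on $n$ and the size of the type. All later inductions "on $(n,\rho)$" use this order. For $c\in\{d,e\}$:
$$\begin{aligned}
c^n_\rho\,x&=\mathrm{ret}\,x\qquad(\rho=b,1,0),\\
c^n_{\rho\times\tau}(x,y)&=x'\leftarrow c^n_\rho x;\ y'\leftarrow c^n_\tau y;\ \mathrm{ret}(x',y'),\\
c^n_{\rho_1+\rho_2}(\iota_ix)&=x'\leftarrow c^n_{\rho_i}x;\ \mathrm{ret}(\iota_ix'),\\
c^0_m\,x=\bot,\qquad c^{n+1}_m(\mathrm{roll}\,x)&=x'\leftarrow c^n_{\bar m}x;\ \mathrm{ret}(\mathrm{roll}\,x'),\\
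c^n_{\neg\rho}\,k&=\mathrm{ret}(D^nk).
\end{aligned}$$
At arrow types, $d^nf=\mathrm{ret}\,f_n$ and $e^nf=\mathrm{ret}\,f^{[n]}$, where
$$f_n\,x=\big(x'\leftarrow d^nx;\ y\leftarrow fx';\ d^ny\big),\qquad f^{[n]}(x,l)=(D^nf^*E^nl)\,x.$$

At the type $(\rho\to\tau)^\sharp$, the clause for $\neg$ gives $d^ng=\mathrm{ret}\,g_n$ with $g_n=D^ng$. Expanding the definitions by (1), we get
$$f_n^*\,k=D^nf^*D^nk,\qquad\widetilde{g_n}\,l=D^n\tilde gD^nl,\qquad\widetilde{f^{[n]}}\,l=D^nf^*E^nl.\tag{3}$$

In (C), both sequences increase with $n$, by induction on $(n,\rho)$. We require the interpretation to be **minimal**:
$$\sup_n d^n_\rho=\mathrm{ret}\quad\text{for every }\rho.$$
This is the minimal-invariance property of the standard solutions of domain equations; see §4. In a language without $\mu$ it is no assumption, since then $d^n=\mathrm{ret}$ and $e^n$ is independent of $n$. In (A) and (B), "sup" means this constant value.

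Put $e_\sigma=\sup_ne^n_\sigma$. For pure $\gamma$ we have $e^n_\gamma=d^n_\gamma$, so $e_\gamma^*$ is the identity.

If no $\to$ occurs under a $\mu$ in $\sigma$, structural induction gives $e_\sigma=\mathrm{ret}\circ\epsilon_\sigma$. The map $\epsilon$ is the identity on pure types, acts componentwise on products and sums, and sends a function to its predicate transformer:
$$\epsilon_{\gamma\to\tau}f=\lambda(x,l).\,\mathrm{wp}(fx,\ l\circ\epsilon_\tau).$$
In that case $e_\sigma^*$ is simply precomposition with $\epsilon_\sigma$.

**Terms.** Each primitive is given a morphism $a(p):⟦\gamma⟧\to T⟦\gamma'⟧$. Each atom on $\sigma$ is given a morphism $q:⟦\sigma^\sharp⟧\to\Omega$, and we allow an atom for every such morphism. In particular, $\hat p(k,x)=\mathrm{wp}(a(p)x,k)$. Connectives and quantifiers are atoms whenever they are morphisms of $\mathbb C$.

Identify a context with the product of its types. Values, computations and formulas denote maps from $⟦\Gamma⟧$ to $⟦\rho⟧$, $T⟦\rho⟧$ and $\Omega$ respectively. Each constructor is read as its internal counterpart, with
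$$⟦p\,V⟧=a(p)⟦V⟧,\qquad⟦q(V)⟧=(e_\sigma^*q)⟦V⟧,\qquad⟦[M]V⟧=\mathrm{wp}(⟦M⟧,⟦V⟧).$$

### 2.4 Main theorem

**Theorem 1.** *In each of the settings (A), (B) and (C), let $\Gamma$ consist of positive types.*

1. *For every formula $\Gamma\vdash P$, we have $⟦P⟧=e_\Gamma^*⟦P^\sharp⟧$.*
2. *For every type $\rho$, computation $\Gamma\vdash M:\rho$ and formula $x:\rho\vdash P$,*
$$\mathrm{wp}^\zeta[⟦M⟧](⟦P⟧)=e_\Gamma^*\,⟦M^\sharp(\lambda x.P^\sharp)⟧.$$
3. *If $\rho$ is positive, then for every morphism $q:⟦\rho^\sharp⟧\to\Omega$,*
$$\mathrm{wp}^\zeta[⟦M⟧](e_\rho^*q)=e_\Gamma^*\,⟦M^\sharp(\lambda x.q(x))⟧.$$

Kura's programs embed by the usual left-to-right abbreviations. For example, $M\,N$ means $\mathsf{let}\ f=M\ \mathsf{in}\ \mathsf{let}\ x=N\ \mathsf{in}\ f\,x$, and a recursive function is $\mathsf{fix}\,f.\lambda x.M$. Under these abbreviations his CPS transformation has the same denotation as ours. His theorem is part 3 in setting (C), without $\mu$, with ground $\Gamma$ and $\rho$, and with $q$ the denotation of his postcondition.

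## 3. Proof of Theorem 1

By enlarging the universe, we may assume that $\mathbb C$ is small.

An *element of $X$ at stage $H$* is a morphism $H\to X$. A *later stage* is a morphism $H'\to H$, along which we silently restrict elements. A *generic* element of $X$ is the second projection at the later stage $H\times X$. Two elements of $Y^X$ are equal if they agree on a generic element.

A *family* $A$ assigns to each type $\rho$ and stage $H$ a relation
$$A_\rho(H)\subseteq\mathbb C(H,⟦\rho⟧)\times\mathbb C(H,⟦\rho^\sharp⟧),$$
closed under restriction. Families form a complete lattice under inclusion. Define
$$A_\rho^\perp=\{(k,l):\ kv=lw\text{ for all }(v,w)\in A_\rho\text{ at all later stages}\}.$$
In (C), each $A^\perp_\rho(H)$ is closed under suprema of ω-chains, since it is defined by equations between continuous expressions.

### 3.1 The logical relation

Let $\Psi(A)$ be the least family $B$ such that:

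- $B_b$ and $B_1$ contain the diagonal;
- $B$ is closed under pairing, $\iota_1$, $\iota_2$ and $\mathrm{roll}$, applied on both sides;
- $B_{\neg\rho}=A_\rho^\perp$;
- $(f,g)\in B_{\rho\to\tau}$ if and only if $(f^*k,\tilde g\,l)\in A^\perp_\rho$ for all later $(k,l)\in A_{\neg\tau}$.

By leastness, $B_0$ is empty, and every element at a type $b$, $1$, $\times$, $+$ or $\mu$ arises from the corresponding rule. We call this *inversion*. The operator $\Psi$ is antitone.

**Lemma 2.** *There is a family $R$ with $R=\Psi(R)$.*

*Proof.* Let $L$ be the least fixed point of the monotone map $\Psi^2$, and let $U=\Psi(L)$. Then $\Psi(U)=L$. Since $U$ is also fixed by $\Psi^2$, we have $L\subseteq U$. Note that $U_{\neg\rho}=L^\perp_\rho$ and $L_{\neg\rho}=U^\perp_\rho$.

We prove by induction on $(n,\rho)$, at all stages, that
$$(k,l)\in L_\rho^\perp\ \Longrightarrow\ (D^nk,D^nl)\in U^\perp_\rho.\tag{4}$$
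Take a later $(v,w)\in U_\rho$. We must show $\mathrm{wp}(d^nv,k)=\mathrm{wp}(d^nw,l)$.

*Types $b,1,0$.* Here $U_\rho=L_\rho$ and $d^n=\mathrm{ret}$.

*Products.* By inversion, $v=(v_1,v_2)$ and $w=(w_1,w_2)$ with $(v_i,w_i)\in U_{\rho_i}$. For every later $(x,x')\in L_{\rho_1}$, closure of $L$ under pairing gives $(k(x,-),l(x',-))\in L^\perp_{\rho_2}$. The hypothesis for $\rho_2$ therefore gives
$$\big(\lambda x.\,\mathrm{wp}(d^nv_2,k(x,-)),\ \ \lambda x'.\,\mathrm{wp}(d^nw_2,l(x',-))\big)\in L^\perp_{\rho_1}.$$
Now apply the hypothesis for $\rho_1$ to $(v_1,w_1)$, and use (1).

*Sums.* By inversion, $(v,w)=(\iota_iv',\iota_iw')$ with $(v',w')\in U_{\rho_i}$. Apply the hypothesis to $(k\circ\iota_i,l\circ\iota_i)\in L^\perp_{\rho_i}$.

*A μ-type $m$.* For $n=0$, both sides are $\bot_\Omega$ by (2). For $n>0$, argue as for sums, with $\mathrm{roll}$ in place of $\iota_i$ and the hypothesis for $(n-1,\bar m)$.

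*Type $\neg\tau$.* Here $(v,w)\in L_\tau^\perp$. The hypothesis gives $(D^nv,D^nw)\in U^\perp_\tau=L_{\neg\tau}$. Hence $k(D^nv)=l(D^nw)$, as required.

*Type $\tau_1\to\tau_2$.* Write $(v,w)=(f,g)$, and take a later $(k',l')\in U_{\neg\tau_2}=L^\perp_{\tau_2}$. Then:

- $(D^nk',D^nl')\in L_{\neg\tau_2}$, by the hypothesis for $\tau_2$;
- $(f^*D^nk',\ \tilde gD^nl')\in L^\perp_{\tau_1}$, because $(f,g)\in\Psi(L)$;
- $(D^nf^*D^nk',\ D^n\tilde gD^nl')\in U^\perp_{\tau_1}$, by the hypothesis for $\tau_1$.

By (3), this says that $(f_n,g_n)\in\Psi(U)=L$. Hence $kf_n=lg_n$, which completes the proof of (4).

Taking suprema in (4) and using minimality gives $L^\perp_\rho\subseteq U^\perp_\rho$. The reverse inclusion follows from $L\subseteq U$. So $L^\perp_\rho=U^\perp_\rho$, and hence $U_{\neg\rho}=L_{\neg\rho}$, for all $\rho$.

The family $\Psi(A)$ depends only on the relations $A^\perp_\rho$ and $A_{\neg\rho}$. Therefore $\Psi(L)=\Psi(U)$, that is, $U=L$. Take $R=L$. ∎

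### 3.2 Predicates on positive types

**Lemma 3.** *For positive $\sigma$, a pair $(k,l)$ lies in $R_{\neg\sigma}$ if and only if $k=e_\sigma^*l$. In particular, $R_{\neg\gamma}$ is equality for pure $\gamma$.*

*Proof.* We prove two statements together by induction on $(n,\sigma)$.

- **(a)** If $(v,w)\in R_\sigma$, then $e^nv=d^nw$.
- **(b)** If $(k,l)\in R_{\neg\sigma}$, then $D^nk=E^nl$.

Since $R_{\neg\sigma}=R_\sigma^\perp$, statement (a) implies:

- **(a′)** $(E^nl,D^nl)\in R_{\neg\sigma}$ for every $l$.

Recall that $E^n=D^n$ at pure types.

*Proof of (a).* At $b,1,0,\times,+,\mu$, the maps $d$ and $e$ have the same defining clauses. So (a) follows from inversion and the induction hypothesis.

At $\neg\gamma$, statement (b) for $\gamma$ gives $D^nv=D^nw$, which suffices.

At $\gamma\to\tau$, let $(f,g)\in R$ and let $l$ be generic. By (a′) for $\tau$, we have $(E^nl,D^nl)\in R_{\neg\tau}$. Hence $(f^*E^nl,\tilde gD^nl)\in R_{\neg\gamma}$. By (b) for $\gamma$,
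$$D^nf^*E^nl=D^n\tilde gD^nl.$$
By (3), this is $f^{[n]}=g_n$.

*Proof of (b).* Let $(k,l)\in R_{\neg\sigma}$.

*Types $b,1$.* A generic element is related to itself, so $k=l$.

*Type $0$.* The object $\Omega^0$ is terminal.

*Sums.* We have $(k\circ\iota_i,l\circ\iota_i)\in R_{\neg\sigma_i}$. So for $i=1,2$,
$$(D^nk)\circ\iota_i=D^n(k\circ\iota_i)=E^n(l\circ\iota_i)=(E^nl)\circ\iota_i.$$
The restriction map $\Omega^{X+Y}\to\Omega^X\times\Omega^Y$ is an isomorphism in every bicartesian closed category. Hence $D^nk=E^nl$.

*A μ-type.* For $n=0$, use (2). For $n>0$, argue as for sums, with the isomorphism $\mathrm{roll}$ and the hypothesis at $n-1$.

*Products.* Let $y$ be a generic element of $⟦\sigma_2⟧$. For every later $(v,w)\in R_{\sigma_1}$, we have $(k(v,-),l(w,-))\in R_{\neg\sigma_2}$. So (b) for $\sigma_2$ gives
$$\big(\lambda x.\,\mathrm{wp}(d^ny,k(x,-)),\ \ \lambda x'.\,\mathrm{wp}(e^ny,l(x',-))\big)\in R_{\neg\sigma_1}.$$
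Apply (b) for $\sigma_1$, and use (1).

*Type $\neg\gamma$.* For generic $j$, statement (a′) for $\gamma$ gives $(D^nj,D^nj)\in R_{\neg\gamma}$. Hence $k(D^nj)=l(D^nj)$.

*Type $\gamma\to\tau$.* Let $f$ be generic, and take a later $(k',l')\in R_{\neg\tau}$. By (b) for $\tau$, we have $D^nk'=E^nl'$. Put $j=f^*D^nk'$. By (3) and (a′) for $\gamma$,
$$\big(f_n^*k',\ \widetilde{f^{[n]}}\,l'\big)=(D^nj,D^nj)\in R_{\neg\gamma}.$$
Thus $(f_n,f^{[n]})\in R_{\gamma\to\tau}$, and so $kf_n=lf^{[n]}$.

This completes the induction. Now take suprema. Statement (b) gives $k=e^*_\sigma l$ for every related pair, and (a′) gives $(e_\sigma^*l,l)\in R_{\neg\sigma}$ for every $l$. ∎

### 3.3 Fixed points

**Lemma 4.** *In (B) or (C), let $\nu$ be a function type. Suppose that $F:H\times⟦\nu⟧\to⟦\nu⟧$ and $F':H\times⟦\nu^\sharp⟧\to⟦\nu^\sharp⟧$ send $R_\nu$-related pairs to related pairs at all later stages. Then $(\mathrm{fix}\,F,\mathrm{fix}\,F')\in R_\nu(H)$.*

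*Proof.* In (C), the relation $R_\nu(H)$ contains $(\bot,\bot)$ by (2), and it is closed under suprema of ω-chains. All pairs of corresponding iterates are related, so their suprema are related.

In (B), call a set of related pairs, at various stages, *generating* if every related pair is a restriction of one of them. We prove by induction on the size of $\rho$ that $R_\rho$ has a finite generating set. Note that $\neg\tau$ is smaller than $\rho\to\tau$.

For $b$ and $1$, take $(\mathrm{id},\mathrm{id})$. For $0$, take the empty set. For a sum, inject the generators of the summands. For a product, pair generators at the product of their stages.

At a function type, it suffices to test membership against generators:

- $(k,l)\in R_{\neg\rho}(H)$ if and only if $kv=lw$ at stage $H\times G$, for each generator $(v,w)\in R_\rho(G)$.
- $(f,g)\in R_{\rho\to\tau}(H)$ if and only if $\mathrm{wp}(fv,k)=g(w,l)$ at stage $H\times G\times G'$, for all generators $(v,w)\in R_\rho(G)$ and $(k,l)\in R_{\neg\tau}(G')$.

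After currying, these finitely many equations say that the pair equalizes two maps
$$⟦\nu⟧\times⟦\nu^\sharp⟧\rightrightarrows\textstyle\prod_i\Omega^{G_i}.$$
Both maps are algebra homomorphisms, by (1) and because the algebra structures are pointwise. Their equalizer $\langle h,h'\rangle:S\to⟦\nu⟧\times⟦\nu^\sharp⟧$ is therefore a subalgebra. The related pairs are exactly those that factor through $S$. So $(h,h')$ generates $R_\nu$, which completes the induction.

Now apply the assumption on $F,F'$ to $(h,h')$ at stage $H\times S$. We obtain $F'':H\times S\to S$ with
$$hF''=F(\mathrm{id}\times h),\qquad h'F''=F'(\mathrm{id}\times h').$$
By uniformity, $(\mathrm{fix}\,F,\mathrm{fix}\,F')=(h\circ\mathrm{fix}\,F'',\ h'\circ\mathrm{fix}\,F'')$. This pair is related. ∎

### 3.4 The fundamental lemma

**Lemma 5.** *Let $\Gamma$ be any context, and let $(u,u')\in R_\Gamma$.*

1. *If $\Gamma\vdash V:\rho$, then $(⟦V⟧u,⟦V^\sharp⟧u')\in R_\rho$.*
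2. *If $\Gamma\vdash M:\rho$ and $(k,l)\in R_{\neg\rho}$, then $\mathrm{wp}(⟦M⟧u,k)=⟦M^\sharp⟧u'\,l$.*
3. *If $\Gamma\vdash P$, then $⟦P⟧u=⟦P^\sharp⟧u'$.*

*Proof.* We use simultaneous induction on typing derivations, at all stages, and omit environments.

*Values.* Variables, tuples, projections, injections, $\mathsf{roll}$ and $\mathsf{unroll}$ follow from the closure rules and inversion.

For $\lambda x.P$, apply part 3 to the environment extended by a later related pair. For $\lambda x.M$, apply part 2 in the same way. The resulting equations are the definitions of $R_{\neg\rho}$ and $R_{\rho\to\tau}$.

For $\mathsf{fix}\,f.V$, the hypothesis for $V$ supplies the assumption of Lemma 4. Naturality of $\mathrm{fix}$ identifies the resulting fixed points with the two denotations.

*Computations.* For $\mathsf{ret}\,V$, the required equation is $k⟦V⟧=l⟦V^\sharp⟧$, which holds by part 1.

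For $\mathsf{let}\ x=M\ \mathsf{in}\ N$, the hypothesis for $N$ shows that the predicates $\lambda x.\,\mathrm{wp}(⟦N⟧,k)$ and $\lambda x.\,⟦N^\sharp⟧l$ are related. Apply the hypothesis for $M$, and use (1).

For $V\,W$, use part 1 and the definition of $R_{\rho\to\tau}$.

For $p\,V$ with $p:\gamma\rightsquigarrow\gamma'$, Lemma 3 at $\gamma'$ gives $k=l$. Put $j=a(p)^*k$. Lemma 3 at $\gamma$ gives $(j,j)\in R_{\neg\gamma}$. Hence $j⟦V⟧=j⟦V^\sharp⟧$, which is the required equation.

*Case analysis, in computations or formulas.* For a sum, part 1 and inversion show that the scrutinees are $\iota_iv$ and $\iota_iw$ for a single $i$, with $(v,w)$ related. Both sides reduce to branch $i$, where the hypothesis applies. For $0$, part 1 would give an element of the empty relation $R_0$. So no related environments exist and the claim is vacuous.

*Formulas.* For $V\,W$, use part 1 and $R_{\neg\rho}=R^\perp_\rho$. For $[M]V$, use parts 1 and 2.

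For $q(V)$, the two sides are $(e_\sigma^*q)⟦V⟧$ and $q⟦V^\sharp⟧$, because $\sigma^\sharp$ is pure. They are equal by part 1, since $(e_\sigma^*q,q)\in R_{\neg\sigma}$ by Lemma 3. ∎

**Proof of Theorem 1.** Lemma 5(3) says that $(⟦P⟧,⟦P^\sharp⟧)\in R_\Gamma^\perp(1)=R_{\neg\Gamma}(1)$. Since $\Gamma$ is positive, Lemma 3 gives part 1. Part 2 is part 1 for the formula $[M](\lambda x.P)$. Part 3 is part 2 for $P=q(x)$. ∎

## 4. Existence of models

**Proposition 6.** *Let $\mathbb C$ be ωCPO or ωQBS. For every pseudo-lifting strong monad $T$, algebra $\zeta$ and choice of base objects, there is a minimal interpretation of all types.*

*Proof.* Let $\mathbb P$ be the category of partial maps of $\mathbb C$. Their domains are Scott-open in ωCPO, and Borel and Scott-open in ωQBS. We use two standard results.

(i) The category $\mathbb P$ is *bilimit compact*. That is, it is ωCPO-enriched, it has a zero object whose zero maps are least, and it has bilimits of ω-chains of embedding–projection pairs. Products and sums of $\mathbb C$ extend to locally continuous functors on $\mathbb P$. For ωCPO this is classical [17], since $\mathbb P$ is equivalent to the category of pointed ωcpos and strict maps. For ωQBS it is proved in [18]. Powers of $\mathbb P$ are bilimit compact, componentwise.

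(ii) If $\mathbb D$ is bilimit compact and $\Phi:\mathbb D^{op}\times\mathbb D\to\mathbb D$ is locally continuous, then there is an isomorphism $i:\Phi(X,X)\to X$ such that $\sup_n\delta_n=\mathrm{id}_X$, where
$$\delta_0=\bot,\qquad\delta_{n+1}=i\circ\Phi(\delta_n,\delta_n)\circ i^{-1}.$$
See [17, 6, 15].

For a partial map $u:X\rightharpoonup Y$, let $Ju:X\to TY$ be $\mathrm{ret}\circ u$ on the domain of $u$ and $\bot$ elsewhere. It is continuous because the domain is Scott-open and $\bot$ is least. In ωQBS it preserves random elements by the gluing axiom. Since $(x\leftarrow\bot;\,t)=\bot$, the assignment $J$ is a locally continuous functor from $\mathbb P$ to the Kleisli category of $T$.

Let $I$ be the set of μ-types and $\mathbb D=\mathbb P^I$. For each type $\rho$, define a locally continuous functor $\rho\langle-,-\rangle:\mathbb D^{op}\times\mathbb D\to\mathbb P$ by structural recursion, stopping at μ-types.

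- The types $b,1,0$ give constant functors, and $\times,+$ are given by (i).
- For $m\in I$, put $m\langle X^-,X^+\rangle=X^+_m$.
- Put $(\neg\rho)\langle X^-,X^+\rangle=\Omega^{\rho\langle X^+,X^-\rangle}$. A pair $(u,v)$ acts by the total map $k\mapsto(J\rho\langle v,u\rangle)^*k$.
- Put $(\rho\to\tau)\langle X^-,X^+\rangle=(T\tau\langle X^-,X^+\rangle)^{\rho\langle X^+,X^-\rangle}$. A pair $(u,v)$ acts by the total map sending $f$ to the Kleisli composite of $J\rho\langle v,u\rangle$, then $f$, then $J\tau\langle u,v\rangle$.

Apply (ii) to $\Phi=(\bar m\langle-,-\rangle)_{m\in I}$. Put $⟦\rho⟧=\rho\langle X,X\rangle$ and $\mathrm{roll}=i_m$. Isomorphisms of $\mathbb P$ are total, so $\mathrm{roll}$ is an isomorphism of $\mathbb C$.

The maps $J\rho\langle\delta_n,\delta_n\rangle$ satisfy the defining clauses of $d^n_\rho$, so they equal $d^n_\rho$. By local continuity, their supremum is $J(\mathrm{id})=\mathrm{ret}$. ∎

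Theorem 1 therefore extends each of Kura's instances to recursive and higher-order types. These include total and partial correctness, safety, expected cost, cost moments and conditioning.

**Examples of setting (B).** Take posets and monotone maps. Let $T$ be a strong monad such that each $TX$ is a complete lattice and each $Tf$ preserves all joins. The down-set monad and the monad $2^{2^X}$ are examples.

Every algebra $(A,\xi)$ is then a complete lattice, with $\bigvee S=\xi(\bigvee_{s\in S}\mathrm{ret}\,s)$. This formula shows that homomorphisms preserve all joins. Least fixed points are therefore uniform, by transfinite induction on their approximants.

With $\Omega=2$, both $\forall$ and $\exists$ over an infinite type are atoms. They cannot both be Scott-continuous, a limitation of the ωCPO model noted in the appendix of [11].

## 5. The effect-simulation conjecture

**Corollary 7.** *Let $\phi:T_1\to T_2$ be a morphism of strong monads on any bicartesian closed category. Interpret each primitive by $a(p)$ in $T_1$ and by $\phi\circ a(p)$ in $T_2$. Let $\Gamma\vdash M:\rho$ be a program without $\neg$, $\mu$ or $\mathsf{fix}$, where $\Gamma$ and $\rho$ are ground. Then*
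$$\phi\circ⟦M⟧_1=⟦M⟧_2.$$
*The same holds with $\mathsf{fix}$ if both monads satisfy (C).*

*Proof.* Let $\Omega=T_2⟦\rho⟧$. Let $\zeta_2$ be its free $T_2$-algebra structure, and put $\zeta_1=\zeta_2\circ\phi$. Since $\phi$ is a strong monad morphism, $\zeta_1$ is a $T_1$-algebra and $\mathrm{wp}_1(t,k)=\mathrm{wp}_2(\phi t,k)$. So each atom $\hat p$ has the same meaning in the two models.

Let $q:⟦\rho⟧\to\Omega$ be the unit of $T_2$. The formula $M^\sharp(\lambda x.q(x))$ has only pure types and no computations. Its meaning depends only on $\mathbb C$ (with its order, if any), the base objects, $\Omega$ and the atoms. It therefore has the same meaning in both models.

Applying Theorem 1(3) in each model gives
$$\phi\circ⟦M⟧_1=\mathrm{wp}^{\zeta_1}[⟦M⟧_1](q)=\mathrm{wp}^{\zeta_2}[⟦M⟧_2](q)=⟦M⟧_2.\qquad∎$$

The case of base types is the statement of [9, Thm 12], which is the conjecture in [11].

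## 6. Positivity is necessary

Call a type *inhabited* if it has a value whose free variables all have base types. For example, if a type contains neither $0$ nor $\mu$, all its components are inhabited.

**Theorem 8.** *Let $\sigma$ be a type without $\neg$, all of whose components are inhabited. Suppose that $\sigma$ is not positive. Then there are a signature, a model over ωCPO, a postcondition $q$ and programs $x:\sigma\vdash M_1,M_2:1$ such that*
$$⟦M_1^\sharp⟧=⟦M_2^\sharp⟧\qquad\text{but}\qquad\mathrm{wp}^\zeta[⟦M_1⟧](q)\neq\mathrm{wp}^\zeta[⟦M_2⟧](q).$$

Together with Theorem 1, this classifies the $\neg$-free input types with inhabited components. The CPS denotation always determines the weakest precondition if and only if the input type is positive.

*Proof.* Take $TX=(X+\{\mathrm{err}\})_\bot$ and $\Omega=\{\mathrm{false}<\mathrm{true}\}$. Let $\zeta$ send both $\bot$ and $\mathrm{err}$ to false. Interpret base types by $1$, and all other types by Proposition 6.

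Include a primitive $\mathsf{raise}:1\rightsquigarrow1$ denoting $\mathrm{err}$, and a constant of each base type. Every inhabited type $\rho$ then has a closed program $u_\rho$ denoting $\mathrm{ret}$ of a point.

Write $\rho\lhd\tau$ if there are programs $x:\rho\vdash s:\tau$ and $y:\tau\vdash r:\rho$ such that $s$ followed by $r$ denotes $\mathrm{ret}$. This relation is reflexive and transitive. For inhabited types it has the following properties.

- $1\lhd\rho$, using $u_\rho$ and $\mathsf{ret}\,()$.
- $\rho_i\lhd\rho_1\times\rho_2$: pair with the chosen point, then project.
- $\rho_i\lhd\rho_1+\rho_2$: inject, then use a case whose other branch is $u_{\rho_i}$.
- $\bar m\lhd m$, using $\mathsf{roll}$ and $\mathsf{unroll}$.
- $\tau\lhd(\rho\to\tau)$: form a constant function, then apply it to $u_\rho$.
- If $\rho\lhd\rho'$ by $(s,r)$ and $\tau\lhd\tau'$ by $(s',r')$, then $(\rho\to\tau)\lhd(\rho'\to\tau')$. Use the Kleisli composites $f\mapsto s'\circ f\circ r$ and $g\mapsto r'\circ g\circ s$.

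Let $\rho$ be a component of $\sigma$ that is not pure. A shortest chain of children from $\rho$ to an arrow type passes only through $\times$, $+$ and $\mu$. The properties above then give $(1\to1)\lhd\rho$.

Now take a shortest chain of children from $\sigma$ to a component $\rho\to\tau$ with $\rho$ not pure. This chain never enters the domain of an arrow, because that domain would not be pure and the chain could have stopped earlier. Hence
$$((1\to1)\to1)\ \lhd\ (\rho\to\tau)\ \lhd\ \sigma.$$
Let $(s,r)$ witness the composite, and rename the free variable of $r$ to $x:\sigma$. Define
$$W_1=\lambda z.\,\mathsf{raise}\,z,\qquad W_2=\mathsf{fix}\,f.\lambda z.\,f\,z,\qquad M_i=(\mathsf{let}\ F=r\ \mathsf{in}\ F\,W_i).$$
Both $W_1^\sharp$ and $W_2^\sharp$ denote the constantly false predicate. By compositionality, $⟦M_1^\sharp⟧=⟦M_2^\sharp⟧$.

Identify $⟦1\to1⟧$ with the flat domain $\{\bot,\mathrm{ret}(),\mathrm{err}\}$. Let $F_0$ send $\mathrm{err}$ to $\mathrm{ret}()$ and the other two points to $\bot$. This map is continuous.

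Running $s$ and then $r$ on $F_0$ returns $F_0$. So $⟦s⟧F_0$ is neither $\bot$ nor $\mathrm{err}$. It is therefore $\mathrm{ret}\,x_0$ for some $x_0$ with $⟦r⟧x_0=\mathrm{ret}\,F_0$.

It follows that $⟦M_1⟧x_0=\mathrm{ret}()$ and $⟦M_2⟧x_0=\bot$. For $q=\mathrm{true}$, the two weakest preconditions differ at $x_0$. ∎

The positivity assumption on the result type in Theorem 1(3) cannot simply be dropped either, for a reason going back to Meyer and Riecke [13]. Take the lifting monad with $\Omega=\{\mathrm{false}<\mathrm{true}\}$. The values $\lambda f.\,W_2()$ and $\lambda f.\,\mathsf{let}\ z=f()\ \mathsf{in}\ W_2()$ have the same denotation at $(1\to1)\to1$. Their translations differ when $f$ is the constantly true predicate. So some target postconditions correspond to no source postcondition. This is why Theorem 1(2) uses formulas over the source type.

## 7. Effect handlers

Work in (C) with recursive types. Fix finitely many handleable operations $\ell:A_\ell\rightsquigarrow B_\ell$ with pure types. Extend the $\neg$-free programs by $\mathsf{do}\ \ell\ V$ and by
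$$\mathsf{handle}\ M\ \mathsf{with}\ \{\mathsf{ret}\,x\mapsto N;\ \ell(x,r)\mapsto N_\ell\}_\ell.$$
All clauses have a common type $\tau$, and $r:B_\ell\to\tau$.

The standard semantics interprets a computation as a tree of operations [4], here interleaved with the effects of $T$. We define it by writing it in our calculus. Let
$$\mathcal F\rho=\mu\alpha.\ \rho+\textstyle\sum_\ell A_\ell\times(B_\ell\to\alpha),$$
with constructors $\mathsf{val}$ and $\mathsf{op}_\ell$. On types, put $(\rho\to\tau)^\circ=\rho^\circ\to\mathcal F\tau^\circ$. A computation $M:\rho$ becomes $M^\circ:\mathcal F\rho^\circ$:
$$\begin{aligned}
(\mathsf{ret}\,V)^\circ&=\mathsf{ret}(\mathsf{val}\,V^\circ),\\
(p\,V)^\circ&=\mathsf{let}\ x=p\,V^\circ\ \mathsf{in}\ \mathsf{ret}(\mathsf{val}\,x),\\
(\mathsf{do}\ \ell\ V)^\circ&=\mathsf{ret}\ \mathsf{op}_\ell(V^\circ,\ \lambda y.\,\mathsf{ret}(\mathsf{val}\,y)),\\
(\mathsf{handle}\ M\ \mathsf{with}\ \{\dots\})^\circ&=\mathsf{let}\ t=M^\circ\ \mathsf{in}\ \mathcal H\,t,
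\end{aligned}$$
where
$$\mathcal H=\mathsf{fix}\,h.\lambda t.\,\mathsf{case}\ t\ \big\{\mathsf{val}\,x\mapsto N^\circ;\ \ \mathsf{op}_\ell(x,r')\mapsto N_\ell^\circ[(\lambda y.\,\mathsf{let}\ t'=r'y\ \mathsf{in}\ h\,t')/r]\big\}.$$

The term $\mathsf{let}\ x=M\ \mathsf{in}\ N$ is translated by the same formula, with $\mathsf{ret}\ \mathsf{op}_\ell(x,r)$ in place of $N^\circ_\ell$. The translation $\circ$ commutes with all remaining type and term constructors. For a shallow handler, substitute $r'$ itself for $r$.

An operation that reaches the top level is performed by a chosen primitive $p_\ell:A_\ell\rightsquigarrow B_\ell$, which may diverge. Put
$$\mathsf{run}=\mathsf{fix}\,h.\lambda t.\,\mathsf{case}\ t\ \big\{\mathsf{val}\,x\mapsto\mathsf{ret}\,x;\ \ \mathsf{op}_\ell(x,r)\mapsto\mathsf{let}\ y=p_\ell\,x\ \mathsf{in}\ \mathsf{let}\ t'=r\,y\ \mathsf{in}\ h\,t'\big\}$$
and $|M|=(\mathsf{let}\ t=M^\circ\ \mathsf{in}\ \mathsf{run}\,t)$. The meaning of the program $M$ is $⟦\,|M|\,⟧:⟦\Gamma^\circ⟧\to T⟦\rho^\circ⟧$.

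**Corollary 9.** *Let $\Gamma\vdash M:\rho$ be a program with deep or shallow handlers, recursion and recursive types, where $\Gamma$ is positive. For every formula $x:\rho^\circ\vdash P$,*
$$\mathrm{wp}^\zeta[⟦\,|M|\,⟧](⟦P⟧)=e^*_{\Gamma^\circ}\,⟦\,|M|^\sharp(\lambda x.P^\sharp)⟧.$$
*If $\Gamma$ is pure, then $e^*_{\Gamma^\circ}$ is the identity.*

*Proof.* Pure types are fixed by $\circ$. Every arrow component of $\Gamma^\circ$ is either $\gamma\to\mathcal F\tau^\circ$ for a component $\gamma\to\tau$ of $\Gamma$, or $B_\ell\to\mathcal F\tau^\circ$. These have pure domains. Any $\neg$-component lies within a pure type $A_\ell$ or $B_\ell$. So $\Gamma^\circ$ is positive, and Theorem 1(2) applies to $|M|$. ∎

This translation passes operation trees to continuations. It differs from the continuation-stack translation of [8], about which we make no claim.

## References

1. A. Aguirre, S. Katsumata, S. Kura. Weakest preconditions in fibrations. *Math. Struct. Comput. Sci.* 32 (2022), 472–510. Conference version by Aguirre and Katsumata, MFPS 2020.
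2. M. Avanzini, G. Barthe, U. Dal Lago. On continuation-passing transformations and expected cost analysis. ICFP 2021.
3. P. H. Azevedo de Amorim, S. Kura, P. Saville. Logical relations for call-by-push-value models, via internal fibrations in a 2-category. arXiv:2505.14482.
4. A. Bauer, M. Pretnar. Programming with algebraic effects and handlers. *J. Log. Algebr. Methods Program.* 84 (2015), 108–123.
5. A. Filinski. On the relations between monadic semantics. *Theoret. Comput. Sci.* 375 (2007), 41–75.
6. P. Freyd. Recursive types reduced to inductive types. LICS 1990.
7. M. Hasegawa, Y. Kakutani. Axioms for recursion in call-by-value. *Higher-Order Symb. Comput.* 15 (2002).
8. D. Hillerström, S. Lindley, R. Atkey, K. C. Sivaramakrishnan. Continuation passing style for effect handlers. FSCD 2017.
9. S. Katsumata. Relating computational effects by ⊤⊤-lifting. *Inform. and Comput.* 222 (2013), 228–246.
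10. N. Kobayashi, T. Tsukada, K. Watanabe. Higher-order program verification via HFL model checking. ESOP 2018.
11. S. Kura. A category-theoretic framework for syntactic computation of generic weakest preconditions. arXiv:2301.09997. Also titled *Higher-order weakest precondition transformers via a CPS transformation*.
12. S. Kura. On complete categorical semantics for effect handlers. arXiv:2602.03275.
13. A. Meyer, J. Riecke. Continuations may be unreasonable. LISP and Functional Programming, 1988.
14. A. Pitts. Evaluation logic. In *IV Higher Order Workshop, Banff 1990*, Springer, 1991.
15. A. Pitts. Relational properties of domains. *Inform. and Comput.* 127 (1996), 66–90.
16. J. Reynolds. On the relation between direct and continuation semantics. ICALP 1974.
17. M. Smyth, G. Plotkin. The category-theoretic solution of recursive domain equations. *SIAM J. Comput.* 11 (1982), 761–783.
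18. M. Vákár, O. Kammar, S. Staton. A domain theory for statistical probabilistic programming. POPL 2019; arXiv:1811.04196.
19. K. Watanabe, M. Kori, T. Sekiyama, S. Kura, H. Unno. A denotational product construction for temporal verification of effectful higher-order programs. arXiv:2510.11320.
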